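# Analytic studies of the azimuthal correlation in Higgs + 2 jet events

Claude

*Autonomous unpublished manuscript*

**Abstract.** The azimuthal correlation between the jets in gluon-fusion Higgs production measures the CP phase of the Higgs–gluon coupling, and QCD radiation weakens it. We determine this loss to all orders at large dijet mass. We introduce an angle built from jets weighted by their light-cone momentum fractions. It is free of the leading high-energy logarithms that dilute the tagging-jet angle, and of the Sudakov logarithms that dilute the hemisphere angle. We compute its remaining loss at next-to-leading high-energy and next-to-next-to-leading Sudakov accuracy. At the same accuracy we bound the loss of any angle from below, and construct an angle that attains the bound.

## 1. Introduction

The LHC can test the CP nature of the Higgs coupling to gluons through the jets that accompany gluon fusion. In the heavy-top limit the interaction is proportional to

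$$H\,{\rm tr}\big(\cos\chi\,F_{\mu\nu}F^{\mu\nu}+\sin\chi\,F_{\mu\nu}\tilde F^{\mu\nu}\big).$$

For two jets far forward and far backward, the signed azimuthal distance is distributed as $\cos^2(\Delta\phi_{jj}-\chi)$ at lowest order [1]. The sensitivity to $\chi$ depends on how far further radiation fills the dip.

Del Duca et al. [2] studied this with tree-level matrix elements and a parton shower. Their measure of the dip, $A_\phi$, fell from 0.474 to 0.357. The correlation has since been computed at next-to-leading order [3], and in a high-energy resummation that contains the leading logarithms and some of the next-to-leading ones [4]. Andersen, Arnold and Zeppenfeld [5] proposed to sum the jets on either side of the Higgs boson in rapidity. This *hemisphere angle* is stable in multi-Regge kinematics and is still in use [6]. Kafle et al. [7] recently found in simulation that it leaves information unused, and recovered part of it with three-jet matrix elements and neural networks. To our knowledge, the complete next-to-leading logarithms of the correlation are unknown, as is the smallest loss that can be achieved.

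Several ideas that we use come from work on gluon polarisation. Guo et al. [8] related the correlation to the linear polarisation of the fusing gluons, and noted that soft double logarithms cancel in an energy-weighted version of it. The transition from Regge to Sudakov emission is known for the transverse-momentum-dependent (TMD) gluon distribution [9]. Soft recoil is known to suppress polarisation asymmetries [10], and a way to reduce this suppression in deep-inelastic scattering was proposed in [11].

Here we treat together the high-energy logarithm $Y\sim\ln(m_{jj}/M_H)$ and the Sudakov logarithm $L\sim\ln(M_H/p_T)$. We define a new angle $\phi_*$ and obtain three results.

1. Its loss of analysing power contains no term $(\alpha_sY)^m(\alpha_sL)^n$. The angles of [2] and [5] both have such terms.
2. All terms $\alpha_s(\alpha_sY)^m(\alpha_sL)^n$ of the loss are given by Eq. (4.1).
3. No angle has a smaller loss than Eq. (4.8), and the angle (4.9) attains it.

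The derivations rest on two standard factorisation properties, stated in Section 2, which we use without reproving them. Section 3 gives the one vertex that we need, and Section 4 derives the results for $\phi_*$ and the bound. Section 5 compares the angles as functions of the jet veto and jet threshold. Section 6 concludes.

## 2. Higgs + 2 jet events at large dijet mass

We write $k^\pm=(k^0\pm k^3)/\sqrt2$ and treat transverse vectors as complex numbers, $k=k_x+ik_y$, with $\hat k=k/\bar k$. Jets are defined by an infrared-safe algorithm, without a threshold until Section 5.

We fix the rapidities $y_a>y_H>y_b$ of the tagging jets and the Higgs boson, and the magnitudes $|p_a|,|p_b|$. All other jets obey $|k|<p_0\le\min(|p_a|,|p_b|)$. Equality gives the tagging of [2], by the two hardest jets. The three scales are of a common order $p_T\lesssim M_H$, and the incoming momentum fractions are not small. The logarithms are

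$$Y_a=y_a-y_H-\ln\frac{M_H}{|p_a|},\qquad Y_b=y_H-y_b-\ln\frac{M_H}{|p_b|},\qquad L=\ln\frac{M_H}{p_0},\tag{2.1}$$

so that $Y_a+Y_b\simeq\ln(m_{jj}^2/M_H^2)$. We set $\bar\alpha_s=C_A\alpha_s(p_T)/\pi$ and drop powers of $e^{-Y}$. **Orders in $\alpha_s$ are counted at fixed $\alpha_sY$ and $\alpha_sL$.** Terms of order $\alpha_s$ are then next-to-leading in $Y$, and NNLL in the usual Sudakov counting.

The new angle is

$$\phi_*=\arg Q_a-\arg Q_b,\qquad Q_a=-\sum_j\frac{k_j^+}{k_j^++p_H^+}\,k_j,\qquad Q_b=-\sum_j\frac{k_j^-}{k_j^-+p_H^-}\,k_j .\tag{2.2}$$

The sums run over all jets, including the tagging jets. The angle is infrared safe and reduces to $\Delta\phi_{jj}$ at lowest order.

To compare angles, note that every amplitude is linear in $(\cos\chi,\sin\chi)$. For any angle $\phi$ assigned to the event we therefore have, exactly,

$$\mathcal M(\chi)=\cos(\chi-\phi)\,\mathcal M_\parallel+\sin(\chi-\phi)\,\mathcal M_\perp,\qquad \mathcal M_\perp=\mathcal M(\phi+\pi/2).$$

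Let $\sigma_\parallel$ and $\sigma_\perp$ be the cross sections built from $|\mathcal M_\parallel|^2$ and $|\mathcal M_\perp|^2$. The *analysing power* is

$$D[\phi]=\frac{2\int d\chi\int d\sigma_\chi\,\cos2(\phi-\chi)}{\int d\chi\,\sigma_\chi}=1-\frac{2\sigma_\perp}{\sigma_\parallel+\sigma_\perp}.\tag{2.3}$$

It measures the modulation that moves with $\chi$. For a distribution proportional to $1+D\cos2(\phi-\chi)$, the quantity of [2] is $A_\phi=(2/\pi)D\cos2\chi$. By Eq. (2.3) the dip is filled only by the *square* of $\mathcal M_\perp$. This is why we shall need no new loop calculation.

The two factorisation properties are the following.

**(H) High-energy factorisation** [12, 13]. The final state consists of clusters, well separated in rapidity and joined by Reggeised gluons. At leading logarithm each cluster is one parton or the Higgs boson, with its tree-level vertex. Each further parton in a cluster costs a factor $\alpha_s$ in the cross section. Higher-order virtual corrections and multi-Reggeon exchange change the amplitude at relative order $\alpha_s$.

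**(S) Soft-collinear factorisation** [14]. For $p_T\ll M_H$, the jet-vetoed cross section is the product of a hard function, a soft function and two beam functions. The beam functions are tensors in the polarisation of the fusing gluons. Violations due to Glauber exchange [15] do not enter before relative order $\alpha_s^2$.

At leading logarithm, the transverse momentum $q$ that reaches the Higgs vertex from one side has the BFKL weight $G$. With the veto it obeys [16]

$$\partial_YG(q)=\bar\alpha_s\int\frac{d^2k}{\pi|k|^2}\Big[\theta(p_0-|k|)\,G(q+k)-\theta(|q|-|k|)\,G(q)\Big],\tag{2.4}$$

with $G=\delta^2(q+p)$ at $Y=0$, where $p$ is the tagging-jet momentum. The cross section is proportional to

$$\int d^2q_a\,d^2q_b\;G_a(q_a)\,G_b(q_b)\cos^2(\arg q_a-\arg q_b-\chi).\tag{2.5}$$

We write $\langle\cdots\rangle$ for the normalised average with weight $G_aG_b$, including the azimuths of the tagging jets.

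## 3. The third jet

Let two Reggeised gluons, with $q_a^-=q_b^+=0$, produce the Higgs boson and a gluon of momentum $k^\mu$ and rapidity $y$. Define

$$K^\mu=q_a^\mu+q_b^\mu,\qquad \hat s=2K^+K^-,\qquad s=\hat s-|K|^2,\qquad \xi_a=\frac{k^+}{K^+},\qquad \xi_b=\frac{k^-}{K^-}.$$

Then $\xi_a\xi_b\hat s=|k|^2$, and $\xi_{a,b}$ are the weights of this gluon in Eq. (2.2). On each side set

$$l=q-k,\qquad Q=q-\xi k,\qquad \Delta=\xi|l|^2+(1-\xi)|k|^2,\qquad u=\frac1{\bar q}\Big(Q+\frac{\xi\,\bar k\,l^2}{\Delta}\Big).\tag{3.1}$$

We show that the emission replaces the $\cos^2$ in Eq. (2.5) by

$$\bar\alpha_s\,dy\,\frac{d^2k}{\pi|k|^2}\;\frac14\,\big|U+e^{2i\chi}\big|^2,\tag{3.2}$$

where, for any $p_T/M_H$,

$$U=\frac{u_a}{\hat q_b}+\hat q_a\bar u_b-\frac{\hat q_a}{\hat q_b}(1-X),\qquad X=\frac{2|k|^2-\xi_b\bar kK-\xi_ak\bar K}{s}.\tag{3.3}$$

This vertex is implicit in the known tree amplitudes [17], and its one-sided part $u$ is the emission vertex of the gluon TMD [9]. We derive it directly in the form that we need.

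The Reggeised gluons are the fields $A^+=\Phi_ae^{-iq_a\cdot x}$ and $A^-=\Phi_be^{-iq_b\cdot x}$ of eikonal currents $J=|q|^2\Phi$. The emitted gluon is $\epsilon^\mu Te^{ik\cdot x}$, with colour matrix $T$ and $D_\mu=\partial_\mu-igA_\mu$. For fields and polarisations we write $F^\pm=F^{\pm1}+iF^{\pm2}$ and $\bar F^\pm=F^{\pm1}-iF^{\pm2}$, and similarly $\epsilon,\bar\epsilon$.

The amplitude is $e^{-i\chi}O_1+e^{i\chi}O_2$, where $O_{1,2}$ are the two duality components of ${\rm tr}\,F_{\mu\nu}F'^{\mu\nu}$. If $F$ has only components $F^{+i}$, or $F'$ only $F'^{-i}$, then $O_1=-{\rm tr}\,F^+\bar F'^-$. To obtain $O_2$, one exchanges barred and unbarred quantities. Since $F_a^+=iq_a\Phi_a$ and $F_b^-=iq_b\Phi_b$, the Born term is $O_1=q_a\bar q_b\,{\rm tr}\,\Phi_a\Phi_b$.

With the gluon present, each first-order field is contracted with the second-order field of the other two. We use the gauge $A^-=0$, where source $b$ has $A^i=-q_b^i\Phi_b/K^-$. A fluctuation $\mathcal A$ about the field of source $a$ obeys [18]

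$$\Box\mathcal A^i-\partial^i(\partial\!\cdot\!\mathcal A)=2ig[A^+,\partial^-\mathcal A^i],\qquad\partial^-(\partial\!\cdot\!\mathcal A)=-J^-,\qquad\partial^+J^-=ig[A^+,J^-].\tag{3.4}$$

*Source $a$ and the gluon.* Put $C=g[\Phi_a,T]$. Since $l_a^\mu l_{a\mu}=-\Delta_a/\xi_a$, Eq. (3.4) gives

$$\mathcal A^i=-\frac{2\xi_ak^-C\epsilon^i}{\Delta_a},\qquad\mathcal A^+=\frac{2\xi_aC\,\vec l_a\!\cdot\vec\epsilon}{\Delta_a},\qquad F^+_{aT}=iC\,\frac{\xi_al_a^2}{\Delta_a}\,\bar\epsilon.\tag{3.5}$$

We also need this field in the gauge $A^+=0$. The transformation is $W=1+\omega+\dots$, with $\partial^+\omega=igA^+$. Thus $\omega_a=-g\Phi_a/K^+$ and $\omega_T=gT(\epsilon/k+\bar\epsilon/\bar k)$. Using $F_T^+=-ik^+\hat k\,\bar\epsilon\,T$, we find

$$(W^\dagger F^+W)_{aT}=F^+_{aT}-[\omega_a,F_T^+]-[\omega_T,F_a^+]=iC\Big(\frac{q_a}{k}\,\epsilon+\frac{\bar q_au_a}{\bar k}\,\bar\epsilon\Big).\tag{3.6}$$

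*Source $b$ and the gluon.* The field in the gauge $A^-=0$ is the mirror image of Eq. (3.6). The polarisation vector in the mirror gauge is $\epsilon'=-\hat k\bar\epsilon$, so

$$\bar F^-_{bT}=-ig[\Phi_b,T]\Big(\frac{\bar q_b}{k}\,\epsilon+\frac{q_b\bar u_b}{\bar k}\,\bar\epsilon\Big).\tag{3.7}$$

*The two sources.* Put $C'=g[\Phi_a,\Phi_b]$. Eq. (3.4) gives $J^-=-C'|q_b|^2/K^+$, and then

$$K\!\cdot\!\mathcal A=-\frac{2C'|q_b|^2}{\hat s},\qquad \mathcal A^i=\frac{2C'}{s}\Big(q_b^i-K^i\frac{|q_b|^2}{\hat s}\Big).$$

Apart from the factor $T$, the contraction with the gluon field strength is

$$2\big[(k\!\cdot\!K)(\epsilon\!\cdot\!\mathcal A)-(k\!\cdot\!\mathcal A)(\epsilon\!\cdot\!K)+C'\xi_b\,\vec\epsilon\cdot\vec q_b\big].$$

With $v=k-\xi_bK$, the products are

$$2k\!\cdot\!K=\xi_bs+|v|^2/\xi_b,\qquad\epsilon\!\cdot\!K=\vec\epsilon\cdot\vec v/\xi_b,\qquad k\!\cdot\!\mathcal A=\xi_bK\!\cdot\!\mathcal A-\vec v\cdot\vec{\mathcal A}.$$

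A gluon of definite helicity has definite duality, so only the $\bar\epsilon$ part enters $O_1$. It is

$$C'\bar\epsilon\,\bar q_b\Big[\frac{v^2}{\xi_bs}\Big(1-\frac{q_b\bar K}{\hat s}\Big)+\frac{q_b}{\hat s}(2k-\xi_bK)\Big]=C'\bar\epsilon\,\frac{\bar q_b}{\bar k}\,(\xi_ak-q_aX).\tag{3.8}$$

The last step uses $\hat s-q_b\bar K=s+q_a\bar K$ and $\xi_a\xi_b\hat s=|k|^2$.

The colour traces of the three contractions are $c$, $-c$ and $-c$, where $c=g\,{\rm tr}([\Phi_a,T]\Phi_b)$. Adding the contributions of Eqs. (3.5), (3.7) and (3.8) gives

$$O_1=c\Big(\frac{q_a\bar q_b}{k}\,\epsilon+\frac{\bar q_aq_b}{\bar k}\,U\,\bar\epsilon\Big).$$

Squaring the amplitude, summing over polarisations and colours, and including the phase space $dy\,d^2k/16\pi^3$ gives Eq. (3.2).

There are three checks.

- $U\to\bar U$ under $a\leftrightarrow b$, although the gauge is asymmetric.
- For $q_{a,b}\to0$ one has $u\to(1-\xi)^2\hat q+\xi^2\hat k$ and $X\to2\xi_a\xi_b$. The azimuthal average of $|U+e^{2i\chi}|^2$ becomes $1+\xi_a^4+\xi_b^4+(1-\xi_a-\xi_b)^4$. This is the known $gg\to gH$ numerator $(s^4+t^4+u^4+M_H^8)/s^4$, in Mandelstam variables.
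- For $\xi\to1$ one has $u\to\hat l$, which reproduces a rung of the ladder. For $\xi\to0$ one has $u\to\hat q$, which is eikonal emission.

The last check explains the weights in Eq. (2.2). A gluon with $k^+\gg p_H^+$ turns the polarisation of the fusing gluon. A gluon with $k^+\ll p_H^+$ leaves it unchanged, even if it lies forward of the Higgs boson.

## 4. The azimuthal correlation

The analysing power of $\phi_*$ is

$$\boxed{\;1-D[\phi_*]=\bar\alpha_s\Big\langle\int dy\int_{|k|<p_0}\frac{d^2k}{2\pi|k|^2}\,\Big|U-\frac{\hat Q_a}{\hat Q_b}\Big|^2\Big\rangle+O(\alpha_s^2)\;}\tag{4.1}$$

We derive this first for $p_T\sim M_H$ and then for $p_T\ll M_H$.

**The case $p_T\sim M_H$.** We sort the contributions to $\sigma_\perp$ according to (H).

(a) The Higgs boson is a cluster by itself, with its tree-level vertex. Every jet has weight 0 or 1, so $Q_{a,b}=q_{a,b}$ whatever the other clusters contain. The amplitude is proportional to $\cos(\phi_*-\chi)$, and $\mathcal M_\perp=0$ event by event. This disposes of the leading logarithms, and of the next-to-leading corrections to the ladders and jet vertices.

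(b) Loop corrections to the Higgs vertex, and multi-Reggeon exchange, give $\mathcal M_\perp=O(\alpha_s)$. There is no lower-order term with which they can interfere, so they contribute at $O(\alpha_s^2)$.

(c) The Higgs cluster contains one gluon. Its contribution is Eq. (3.2) at $\chi=\phi_*+\pi/2$, attached to the leading-logarithmic ladders. No overlap with (a) needs subtracting, because the integrand vanishes there.

(d) Larger Higgs clusters, and corrections to (c), are $O(\alpha_s^2)$.

Only (c) remains. The denominator of Eq. (2.3) is then needed only at leading logarithm, and Eq. (4.1) follows.

**The case $p_T\ll M_H$.** Soft jets now fill the interval $|y-y_H|<L$. Their weights in Eq. (2.2) are power suppressed, so $Q_a$ and $Q_b$ each depend on one collinear sector only. We apply (S) with each beam function differential in the direction $\vec n$ of its $Q$. Invariance under rotations and reflections forces

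$$B^{ij}=\tfrac12B\,\big[\delta^{ij}+P\,(2n^in^j-\delta^{ij})\big].$$

The hard vertex is a rotation by $\chi$. Here $\chi$ is defined by the on-shell $gg\to H$ amplitude, so that it absorbs the different one-loop corrections to the two couplings. Contracting the tensors gives the full distribution,

$$\frac1\sigma\frac{d\sigma}{d\phi_*}=\frac1{2\pi}\big[1+P_aP_b\cos2(\phi_*-\chi)\big],\qquad A_\phi=\frac2\pi\,P_aP_b\cos2\chi .\tag{4.2}$$

The hard and soft functions have cancelled. The virtuality and rapidity evolution of $B^{ij}$ compensates theirs, so it is multiplicative and independent of spin. Hence $P$ does not evolve, and it contains no logarithm $L$.

The quantity $(1-P)/2$ is the fraction of fusing gluons polarised perpendicular to $\vec n$. Steps (a)–(d) apply to this fraction, with the vertex (3.6). The squared perpendicular component of that vertex, summed over polarisations, is $|q/k|^2|u-\hat Q|^2$. Therefore

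$$1-P=\bar\alpha_s\big\langle\delta(p_0^2/|q|^2)\big\rangle+O(\alpha_s^2),\qquad\delta=\int_0^1\frac{d\xi}{\xi(1-\xi)}\int_{|k|<p_0}\frac{d^2k}{2\pi|k|^2}\,|u-\hat Q|^2.\tag{4.3}$$

To compare with Eq. (4.1), use $dy=d\xi/[\xi(1-\xi)]$ and

$$U-\frac{\hat Q_a}{\hat Q_b}=\frac{u_a-\hat Q_a}{\hat q_b}+\hat q_a\,\overline{(u_b-\hat Q_b)}-(\hat Q_a-\hat q_a)\,\overline{(\hat Q_b-\hat q_b)}+\frac{\hat q_a}{\hat q_b}X.$$

The squares of the first two terms integrate to the two functions $\delta$. The last two terms vanish as $k\to0$ and fall exponentially at large $|y|$. They, and all the interferences, are power suppressed for $p_T\ll M_H$, because $s\ge M_H^2$ and $\xi_a\xi_b\le|k|^2/M_H^2$. Thus Eq. (4.1) holds in this case too.

**Size of the loss.** Scale $q$ to 1 and put $\tau=p_0^2/|q|^2$. Eq. (3.1) gives $u-\hat Q=\xi\bar k\,(l^2/\Delta-\hat Q)$. Also $|l|^2-\Delta=(1-\xi)(|l|^2-|k|^2)$ and ${\rm Im}\,l\bar Q=-(1-\xi)k_y$. It follows that

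$$\delta(\tau)=\int_0^1d\xi\,\xi(1-\xi)\int_{|k|^2<\tau}\frac{d^2k}{2\pi}\Big[\frac{(|l|^2-|k|^2)^2}{\Delta^2}+\frac{4k_y^2}{\Delta\,|Q|^2}\Big].\tag{4.4}$$

We now show that

$$\delta(\tau)\le\frac{\pi^2}{36}+\frac54-\frac32\ln2<0.485\quad(\tau\le1),\qquad\delta(\tau)\le\tfrac12(1+\ln\tau)^2\quad(\tau>1).\tag{4.5}$$

In the first term of Eq. (4.4), the $\xi$ integral equals $2(x\coth x-1)\le2x^2/3$, where $x=\ln|l/k|$. With $r=|k|$, the azimuthal mean of $4x^2$ is $2{\rm Li}_2(r^2)+\ln^2r^2$ for $r<1$. For $r>1$ it is $2{\rm Li}_2(r^{-2})\le\pi^2/(3r^2)$. The region $r<1$ therefore contributes at most $\pi^2/36$, and the region $r>1$ at most $(\pi^2/36)\ln\tau$.

In the second term, let $\psi=\arg k$ and write

$$\Delta=\frac{\xi r}{\beta}\,(1-2\beta\cos\psi+\beta^2),\qquad\beta+\frac1\beta=\frac1r+\frac r\xi,\qquad\beta\le1.$$

The middle expression is at least $r+1/r$ and at least $\xi/r+r/\xi$. Hence $m\equiv\beta r\le\min(r^2,\xi)$. We use

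$$\int_0^{2\pi}\frac{d\psi}{2\pi}\,\frac{\sin^2\psi}{(1-2\beta\cos\psi+\beta^2)(1-2\beta'\cos\psi+\beta'^2)}=\frac1{2(1-\beta\beta')},\tag{4.6}$$

with $\beta'=\min(\xi r,1/\xi r)$. The integrand with respect to $d\xi\,dr^2$ is then

$$\frac{(1-\xi)m}{1-\xi m}\le\frac{\min(r^2,\xi)}{1+\xi}\quad(\xi r<1),\qquad\frac{(1-\xi)m}{\xi^2r^2-\xi m}\le\frac1{\xi r^2}\quad(\xi r>1).$$

The region $r<1$ contributes at most $\frac54-\frac32\ln2$, and the region $r>1$ at most $\frac12\ln\tau+\frac14\ln^2\tau$. Adding the bounds proves Eq. (4.5).

The ladder average is finite at every $\bar\alpha_sY$. The adjoint of the kernel (2.4), without the factor $\bar\alpha_s$, maps $1$ to $\ln(p_0^2/|q|^2)\le2p_0/|q|$. It maps $1/|q|$ to at most $4\ln2/|q|$, which is its image without the veto. For $f=1+p_0/|q|$ this gives

$$\int d^2q\,G\,f\le f(p)\,e^{(2+4\ln2)\bar\alpha_sY},$$

and $\delta$ is bounded by a multiple of $f$.

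At first order in the coupling, $|q|=|p|\ge p_0$. For $p_T\ll M_H$, the complete first-order loss therefore satisfies

$$1-D[\phi_*]<0.97\,\bar\alpha_s,\tag{4.7}$$

however large $Y$ and $L$ are.

**The best possible angle.** Let $\phi$ be any infrared-safe function of the Higgs and jet momenta. Events of class (c) contribute to $\sigma_\perp$ with weight $|U-e^{2i\phi}|^2\ge(1-|U|)^2$. All other events contribute a non-negative amount. Hence

$$1-D[\phi]\ \ge\ \bar\alpha_s\Big\langle\int dy\int_{|k|<p_0}\frac{d^2k}{2\pi|k|^2}\,(1-|U|)^2\Big\rangle+O(\alpha_s^2).\tag{4.8}$$

Since $|U|\ne1$ almost everywhere, a loss of order $\alpha_s$ is unavoidable. The angle $\phi_*$ already reaches this order.

The coefficient in Eq. (4.8) is attained by

$$\phi_{\rm opt}=\phi_*+\frac12\sum_j\arg\big(U_j\,e^{-2i\phi_*}\big).\tag{4.9}$$

The sum runs over the non-tagging jets. Here $U_j$ is Eq. (3.3) with $k=k_j$, with $\xi_{a,b}$ the weights of that jet, with $q_{a,b}=Q_{a,b}+\xi_{a,b}k_j$, and with $s=(p_H+k_j)^2$.

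By the limits found in Section 3, the term of a jet vanishes when $k_j\to0$, when the jet belongs to a ladder, and when it lies in the Sudakov interval. So $\phi_{\rm opt}$ is infrared safe and equals $\phi_*$ in class (a). In class (c) one term survives, and $e^{2i\phi_{\rm opt}}=U/|U|$. This gives equality in Eq. (4.8), for any number of accompanying jets.

## 5. The jet veto

The two older angles are already diluted at zeroth order in our counting, by amounts that depend on the veto scale. Both calculations use

$$\int_0^{2\pi}\frac{d\arg k}{2\pi}\,\frac{q+k}{\bar q+\bar k}=\hat q\,\Big(1-\frac{|k|^2}{|q|^2}\Big)\theta(|q|-|k|)=2\hat q\int_0^\infty\frac{db}b\,J_2(b|q|)\,J_0(b|k|).\tag{5.1}$$

The tagging-jet angle ignores the ladder gluons, which turn the polarisation. By Eq. (2.5), its analysing power is a product of one factor for each side,

$$P_{\rm tag}=\big\langle\cos2(\arg q-\arg p)\big\rangle=1-\bar\alpha_sY\frac{p_0^2}{|p|^2}+\dots\tag{5.2}$$

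The expansion follows from Eqs. (2.4) and (5.1).

The hemisphere angle includes the ladder gluons. It also includes the soft gluons in an interval of length $L$ on each side, which do not turn the polarisation. At leading order in our counting these are emitted independently, with density $\bar\alpha_s\,dy\,d^2k/\pi|k|^2$. Averaging Eq. (5.1) over their total momentum gives

$$P_{\rm hem}=\Big\langle2\int_0^\infty\frac{db}b\,J_2(b|q|)\exp\Big[-2\bar\alpha_sL\int_0^{p_0}\frac{d\kappa}{\kappa}\big(1-J_0(b\kappa)\big)\Big]\Big\rangle=1-\bar\alpha_sL\frac{p_0^2}{|p|^2}+\dots\tag{5.3}$$

This is consistent with [5], whose multi-Regge limit has no large $L$. The cut imposed there against jets near the Higgs rapidity shortens the interval $L$, at the cost of rate.

In practice only jets above a threshold $p_{\min}\le p_0$ are summed. By Eq. (5.1), at first order each omitted ladder gluon and each included soft gluon costs $|k|^2/|p|^2$. Table 1 lists the resulting logarithms. At every threshold, the entry for $\phi_*$ is no larger than the other two.

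| angle | logarithmic part of $(1-D)/\bar\alpha_s$ | $p_{\min}=0$ | $p_{\min}=20$ GeV |
|---|---|---|---|
| tagging jets [2] | $\sum_iY_i\,p_0^2/\lvert p_i\rvert^2$ | 3.2 | 3.2 |
| hemispheres [5] | $\sum_i\big[Y_i\,p_{\min}^2+L\,(p_0^2-p_{\min}^2)\big]/\lvert p_i\rvert^2$ | 2.8 | 3.0 |
| $\phi_*$ | $\sum_iY_i\,p_{\min}^2/\lvert p_i\rvert^2$ | 0 | 1.4 |

*Table 1. First-order logarithmic losses, with $i=a,b$. The numbers evaluate the formulae at the edge of the cuts of [2]: $M_H=120$ GeV, $m_{jj}=600$ GeV and $|p_a|=|p_b|=p_0=30$ GeV. Non-logarithmic terms are omitted. We have bounded them only for $\phi_*$ at $p_{\min}=0$, in Eq. (4.7).*

## 6. Conclusions

We have determined to all orders how the azimuthal correlation in gluon fusion survives radiation at large dijet mass. The tagging-jet angle is diluted by high-energy logarithms, and the hemisphere angle by Sudakov logarithms. The weighted angle $\phi_*$ removes both towers. Its remaining loss is given by Eq. (4.1) at next-to-leading high-energy and NNLL Sudakov accuracy. At that accuracy, no angle built from the Higgs and jet momenta has a larger analysing power than $\phi_{\rm opt}$.

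These results hold for a heavy top quark and at leading power in $e^{-Y}$. Power corrections are sizeable for the cuts of [2], where the lowest-order $A_\phi$ is 0.474 and the asymptotic value is $2/\pi$. Table 1 is therefore a comparison of logarithms and not a prediction for those cuts. The complete cancellation also requires all jets to be summed, and a threshold restores a fraction $p_{\min}^2/p_0^2$ of the first-order high-energy logarithm. The gain in a measurement with finite acceptance, underlying event and pile-up remains to be assessed by simulation.
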